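# Archimedes' principle for interacting fluids at every density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Archimedes' principle in the microcanonical ensemble for a movable rigid body in an interacting classical fluid. Hard spheres and the Lennard-Jones fluid are included. No smallness of the density is assumed, and phase transitions are allowed. The body may have any shape, may rotate, and may contain a second fluid. The container need not be a cylinder. We obtain a large deviation principle for the body's position, the balance of forces and torques, and, for a ball, a unique equilibrium height with an exact criterion for floating. For the ideal gas we also find the fluctuations of the height.

## 1. Introduction

**Previous results.** Burdzy and Małecki [BM] consider $n$ non-interacting point particles of fixed total mass and one ball, in a vertical cylinder under gravity, at fixed total energy. They assume that the ball, placed at the bottom, is lighter than the gas it displaces. Their main result [BM, Theorem 2.4] says that the height of the ball converges in probability to the level given by Archimedes' principle, and that the gas density converges to an exponential profile. No rate is stated.

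To my knowledge this is the strongest previous result for a movable body in a Newtonian particle system. In [BM, §1.2] three extensions are left open: balloons, hard-sphere gases, and other containers. For hard spheres the authors suggest the virial expansion, which is a low-density method.

Earlier, Burdzy, Chen and Pal [BCP] proved a version of the principle for finitely many Brownian discs in the limit of strong gravity. Interacting fluids in a prescribed, slowly varying field, without a movable body, were studied in [Mi, GS, MP]. A quantitative local density approximation is given in [JLM].

**New results.** We carry out all three extensions proposed in [BM].

- Theorem 1 gives the exact exponential rate for the position and orientation of a general body in a general interacting fluid. It also gives the density profile and the temperature.
- Theorem 2 gives force and torque balance, uniqueness of the equilibrium for balls and for bottom-heavy floating bodies, and a necessary and sufficient condition for a ball to float.
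- Theorem 3 treats balloons.
- Theorem 4 finds the limit laws of the height in the original model of [BM], in the floating, critical and sinking cases.

The main observation is that the entropy is an infimum of functions that are strictly *concave* in the position of the body. This replaces the explicit computations of [BM] and requires no formula for the equation of state.

The volume estimate, Proposition 7, is a variant of the external-field results cited above. We prove it in the form needed, using the corridor method of Fisher and Ruelle [F, R1] and Cramér's tilting. Like the main theorem of [BM], our theorems concern the equilibrium measure. We make no claim about ergodicity.

## 2. Model and results

Let $d\ge2$. Write $h(x)=x_d$ for height and $|\cdot|$ for Lebesgue measure.

**Container.** The container is an open set $D\subset\{h>0\}$ with $|\partial D|=0$ and
$$\int_{\{\operatorname{dist}(x,D)<1\}}e^{-c\,h(x)}\,dx<\infty\quad\text{for all }c>0.\tag{1}$$
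Bounded vessels, vertical cylinders and upright cones qualify. Condition (1) implies that each set $\overline D\cap\{h\le t\}$ is bounded.

**Body.** The body is a compact set $K$ with $|K|>0$ and $|\partial K|=0$. It has mass $M>0$ and centre of mass at $0$. A *pose* is $q=(a,O)\in\mathbb R^d\times SO(d)$. Put
$$K_q=a+OK,\qquad \Omega_q=D\setminus K_q,\qquad y=h(a),\qquad u=O^{\mathsf T}e_d .$$
The material point $\xi\in K$ is then at height $y+u\cdot\xi$. A pose is *admissible* if $K_q\subset\overline D$.

Fix a nonzero Radon measure $\sigma$ on the admissible poses, with support $\mathcal Q$. For a free body, $\sigma$ is the restriction of Haar measure. Other choices freeze the orientation or condition on the horizontal position.

**Interaction.** Let $\phi:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ be even and Borel, and put $U(z_1,\dots,z_N)=\sum_{i<j}\phi(z_i-z_j)$. We assume:

- **(P1)** $|\phi(z)|\le C_0|z|^{-d-s}$ for $|z|\ge R_0$, for some $C_0,R_0,s>0$.
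- **(P2)** Either $\phi\ge0$, or $\phi$ is superstable: $U\ge A\sum_{k\in\mathbb Z^d}N_k^2-BN$ for some $A>0$, $B\ge0$. Here $N_k$ counts the points in $k+[0,1)^d$.

In both cases $U\ge-BN$, with $B=0$ if $\phi\ge0$. Consequently $\phi^-(z)\le C(1+|z|)^{-d-s}$. Examples are the ideal gas, hard spheres of any diameter, square wells with a hard core, and the Lennard-Jones potential in $d=2,3$.

**Ensemble.** There are $n$ particles of mass $m/n$, and the gravitational acceleration is $g>0$. The particle centres lie in
$$\Omega_{q,n}=\{x\in\Omega_q:\operatorname{dist}(x,\partial\Omega_q)>r_n\},$$
where $r_n\ge0$ and $r_n\to0$. Their potential energy is
$$V_n(x)=\frac1n\Big[U(n^{1/d}x_1,\dots,n^{1/d}x_n)+mg\sum_i h(x_i)\Big].$$
In this scaling hard spheres occupy a fixed positive total volume.

The total energy $E$ is fixed, so the kinetic energy is $T=E-Mgy-V_n$. Suppose the body has $\kappa$ velocity components. Integrating the velocities out of the microcanonical measure gives
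$$\mathbb P_n(dq\,dx)\ \propto\ (E-Mgy-V_n(x))_+^{k_n}\,\mathbf 1_{\Omega_{q,n}^n}(x)\,dx\,\sigma(dq),\qquad k_n=\frac{nd+\kappa}2-1.\tag{2}$$
The model of [BM] is a ball in a cylinder with $\phi=0$, $r_n=0$ and $\kappa=d$.

**Thermodynamic functions.** For $\beta>0$ and $\alpha\in\mathbb R$ let
$$\Xi_L(\beta,\alpha)=\sum_{N\ge0}\frac{e^{\alpha N}}{N!}\int_{[0,L)^{dN}}e^{-\beta U},\qquad p_L=L^{-d}\log\Xi_L,\qquad p=\lim_{L\to\infty}p_L .$$
Let $\rho=\partial_\alpha^+p$ be the number density, and let $\rho_{\max}=\lim_{\alpha\to\infty}p(\beta,\alpha)/\alpha\in(0,\infty]$. Section 3 shows that these are well defined. We assume that the fluid fits in the container:
$$|D|-|K|>1/\rho_{\max}.$$
This is automatic if $|D|=\infty$.

For an open set $\Omega\subset\overline D$ and $w,\nu>0$, define
$$F(\beta,\alpha)=\int_\Omega p(\beta,\alpha-\beta w h(x))\,dx-\nu\alpha,\qquad G(\beta)=\inf_\alpha F(\beta,\alpha).\tag{3}$$
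Write $F_q,G_q$ for the case $\Omega=\Omega_q$, $w=mg$, $\nu=1$. The *entropy* of an admissible pose is
$$S(q)=\inf_{\beta>0,\ \alpha\in\mathbb R}\Phi(q,\beta,\alpha),\qquad \Phi=\beta(E-Mgy)-\frac d2\log\beta+F_q(\beta,\alpha).\tag{4}$$
Its zero-temperature energy is $E_0(q)=Mgy-\lim_{\beta\to\infty}G_q(\beta)/\beta$. We assume
$$E>E_0:=\inf_{q\in\mathcal Q}E_0(q).$$
For a ball of radius $R$ in the model of [BM], this is their standing assumption $E>MgR$.

If $S(q)>-\infty$, the infimum in (4) is attained at a unique point $(\beta_q,\alpha_q)$ by Lemma 6. We then define
$$\rho_q(t)=\rho(\beta_q,\alpha_q-\beta_qmgt),$$
$$\mathcal M(q)=m\int_K\rho_q(y+u\cdot\xi)\,d\xi,\qquad b(q)=\frac m{\mathcal M(q)}\int_K\xi\,\rho_q(y+u\cdot\xi)\,d\xi .$$
These are the density profile, the *displaced mass*, and the *centre of buoyancy* in body coordinates. The profile is hydrostatic: the pressure $\beta_q^{-1}p(\beta_q,\alpha_q-\beta_qmgt)$ has derivative $-mg\rho_q(t)$ almost everywhere. The profile may jump at an interface between phases.

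**Theorem 1.** *The function $S:\mathcal Q\to[-\infty,\infty)$ is continuous, has compact superlevel sets, and attains a finite maximum $S_*$.*

*(i) For every Borel set $\mathcal B\subset\mathcal Q$, with interior and closure taken in $\mathcal Q$,*
$$\sup_{\mathcal B^\circ}S-S_*\le\liminf_n\frac1n\log\mathbb P_n(q\in\mathcal B)\le\limsup_n\frac1n\log\mathbb P_n(q\in\mathcal B)\le\sup_{\overline{\mathcal B}}S-S_* .$$
*In particular, the pose concentrates exponentially fast on the maximizers of $S$.*

*(ii) Let $f:\mathbb R^d\to\mathbb R$ be bounded and continuous, and let $\varepsilon>0$. There is $c>0$ such that, for large $n$, with probability at least $1-e^{-cn}$ we have $S(q)>-\infty$ and*
$$\Big|\frac1n\sum_if(x_i)-\int_{\Omega_q}f(x)\rho_q(h(x))\,dx\Big|\le\varepsilon,\qquad \Big|T-\frac d{2\beta_q}\Big|\le\varepsilon .$$

Let $\Gamma\subset\mathbb R\times\mathbb S^{d-1}$ be the set of pairs $(y,u)$ arising from poses in $\mathcal Q$.

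**Theorem 2 (Archimedes' principle).** *The functions $S,\rho_q,\mathcal M,b$ depend on the pose only through $(y,u)$.*

*(a) Let $q,q'$ be admissible with $S(q)>-\infty$, and put*
$$\Delta=\beta_qg\big[(\mathcal M(q)-M)(y'-y)+\mathcal M(q)\,b(q)\cdot(u'-u)\big].$$
*Then $S(q')<S(q)+\Delta$ unless $(y',u')=(y,u)$. Moreover, as $(y',u')\to(y,u)$,*
$$S(q')=S(q)+\Delta+o(|y'-y|+|u'-u|).$$

*(b) If $q$ maximizes $S$ on $\mathcal Q$ and $(y,u)$ is interior to $\Gamma$, then*
$$\mathcal M(q)=M\qquad\text{and}\qquad b(q)\in\mathbb Ru .$$
*That is, the body displaces its own mass, and the centres of mass and buoyancy lie on one vertical line. The first equation needs only that $(y',u)\in\Gamma$ for all $y'$ near $y$.*

*(c) Conversely, suppose $q\in\mathcal Q$ has finite entropy, $\mathcal M(q)=M$, and $b(q)=\tau u$ with $\tau\ge0$. Then $(y,u)$ is the unique maximizer of $S$ on $\Gamma$.*

*(d) Let $K$ be a ball centred at $0$, and suppose the heights of poses in $\mathcal Q$ form an interval $[y_0,\infty)$. Then $S$ depends only on $y$ and has a unique maximizer $y_A$. The ball sinks, meaning $y_A=y_0$, if and only if $S(y_0)>-\infty$ and $\mathcal M(y_0)\le M$. Otherwise $y_A$ is the unique solution of $\mathcal M(y)=M$. In both cases, for every $\varepsilon>0$ there is $c>0$ such that*
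$$\mathbb P_n(|y-y_A|>\varepsilon)\le e^{-cn}\quad\text{for large }n.$$

For a free body, the interior hypothesis in (b) holds whenever $K_q$ does not touch $\partial D$.

When $\phi=0$ we have $p=e^\alpha$, so $\rho_q(t)$ is proportional to $e^{-\lambda t}$ with $\lambda=\beta_qmg$. The equations $\mathcal M=M$ and $\partial_\beta\Phi=0$ are then the two equations of [BM, Theorem 2.3]. Thus Theorems 1 and 2(d) contain the convergence statements of [BM, Theorem 2.4].

**Balloons.** Let $H\subset K$ be an open cavity with $|\partial H|=0$. Fill it with $\lfloor\nu n\rfloor$ particles of mass $\hat m/n$, where $\nu>0$. They interact through a potential $\hat\phi$ satisfying (P1) and (P2), scaled as above. The two fluids do not interact across the shell. Assume $|H|>\nu/\hat\rho_{\max}$. The mass $M$ and the origin refer to the empty shell.

Let $\hat F_q,\hat G_q$ be given by (3) for the inner fluid, with $\Omega=a+OH$ and $w=\hat mg$. Add
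$$-\frac{d\nu}2\log\beta+\hat F_q(\beta,\hat\alpha)$$
to $\Phi$, and minimize over $\hat\alpha$ as well. In the definition of $E_0(q)$, replace $G_q$ by $G_q+\hat G_q$.

**Theorem 3.** *For a balloon, Theorem 1 holds for both fluids. The inner profile is $\hat\rho_q(t)=\hat\rho(\beta_q,\hat\alpha_q-\beta_q\hat mgt)$, and $d/(2\beta_q)$ is replaced by $d(1+\nu)/(2\beta_q)$. Theorem 2(b) holds with the total mass $M+\nu\hat m$ and the centre of mass of shell and contents together. If $K$ and $H$ are balls centred at $0$, Theorem 2(d) holds with $M+\nu\hat m$ in place of $M$.*

**Theorem 4.** *In the model of [BM], with a ball of radius $R$, the function $S$ is smooth on $[R,E/(Mg))$ and $S''<0$ there. Let $\mathsf Z$ be standard normal. The following limits hold in distribution.*

- *If $M<\mathcal M(R)$, then $\sqrt{n|S''(y_A)|}\,(y-y_A)\to\mathsf Z$.*
- *If $M=\mathcal M(R)$, then $\sqrt{n|S''(R)|}\,(y-R)\to|\mathsf Z|$.*
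- *If $M>\mathcal M(R)$, then $n(y-R)$ converges to the exponential law with rate $\beta_Rg(M-\mathcal M(R))$.*

## 3. The pressure and the variational problem

We quote two results from statistical mechanics.

- **Thermodynamic limit** [F], [R1, §3.4]. If $U\ge-BN$ and (P1) holds, then $p=\lim p_L$ exists for all $\beta>0$ and $\alpha\in\mathbb R$.
- **Ruelle's bound** [R2]. Suppose $\phi$ is superstable and $\phi^-$ has an integrable, radially decreasing majorant. For each $(\beta,\alpha)$ there is $\zeta<\infty$ such that the $j$-point correlation function of the grand canonical measure on $[0,L)^d$ is at most $\zeta^j$, for all $j$ and $L$.

We also use two standard facts about finite convex functions $f_j\to f$, converging pointwise on an open convex set.

- **(C1)** The convergence is locally uniform. Hence, if $f$ has a unique minimizer, then $f_j$ attains its minimum for large $j$, and the minimizers and minima converge to those of $f$.
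- **(C2)** In one variable, if $t_j\to t$, then every limit point of the one-sided derivatives of $f_j$ at $t_j$ lies in the subdifferential $\partial f(t)$.

By Hölder's inequality, $p_L$ and $p$ are jointly convex. Stability gives $0\le p_L\le e^{\alpha+\beta B}$.

The next lemma is classical. Part (iii) goes back to Ginibre [G] and Ruelle [R2]; see also [DF]. We include a proof covering both cases of (P2).

**Lemma 5.**

*(i) $0<p\le e^{\alpha+\beta B}$ and $0<\partial_\alpha^-p\le\rho\le e^{\alpha+1+\beta B}$.*

*(ii) $\rho_{\max}$ is positive and independent of $\beta$.*

*(iii) $p(\beta,\cdot)$ is strictly convex.*

*(iv) For each $\beta$ and all but countably many $\alpha$, the function $p(\beta,\cdot)$ is differentiable at $\alpha$ and $\rho$ is jointly continuous at $(\beta,\alpha)$.*

*Proof.* (i) Let $\ell=\lceil R_0\rceil+1$. Restrict to configurations contained in the cubes $\ell k+[0,1)^d$, $k\in\mathbb Z^d$, with at most one point in each. By (P1) they satisfy $U\le CN$. Hence
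$$p\ge\ell^{-d}\log(1+e^{\alpha-\beta C})>0.$$
Since $p\to0$ as $\alpha\to-\infty$, convexity gives $\partial_\alpha^-p>0$. Convexity also gives $\rho(\beta,\alpha)\le p(\beta,\alpha+1)$.

(ii) For each $\beta$ the limit exists and is positive, by convexity and (i). For $\alpha>0$, let $t\downarrow0$ in
$$p((1-t)\beta+t\beta',\alpha)\le(1-t)p(\beta,0)+t\,p(\beta',\alpha/t).$$
This gives $p(\beta,\alpha)\le p(\beta,0)+\alpha\rho_{\max}(\beta')$. So $\rho_{\max}(\beta)\le\rho_{\max}(\beta')$, and equality follows by symmetry.

(iii) Work in the grand canonical measure on $\Lambda=[0,L)^d$. Put
$$c(z)=e^{\alpha-\beta\sum_i\phi(z-z_i)},\qquad X=\int_\Lambda c(z)\,dz.$$
Shifting the summation index in $\Xi_L$ gives $\mathbb EX=\mathbb EN$ and
$$\mathbb E[NX]=\mathbb E[N(N-1)]=\iint_{\Lambda^2}e^{-\beta\phi(z-z')}\,\mathbb E[c(z)c(z')]\,dz\,dz'.$$
Therefore $\operatorname{Cov}(N,N-X)=\mathbb EN$ and
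$$\mathbb E(N-X)^2=\mathbb EX+\iint_{\Lambda^2}(1-e^{-\beta\phi(z-z')})\,\mathbb E[c(z)c(z')]\,dz\,dz'.$$

The moment $\mathbb Ec(z)^2$ is bounded uniformly in $z$ and $L$. This is obvious if $\phi\ge0$. Otherwise $\gamma=e^{2\beta\phi^-}-1$ is integrable, and Ruelle's bound gives
$$\mathbb Ec(z)^2\le e^{2\alpha}\,\mathbb E\prod_i(1+\gamma(z-z_i))\le e^{2\alpha+\zeta\int\gamma}.$$
Since $1-e^{-\beta\phi}$ is integrable, $\mathbb E(N-X)^2\le C(\beta,\alpha)L^d$.

With primes denoting $\alpha$-derivatives, Cauchy–Schwarz now yields
$$p_L''=L^{-d}\operatorname{Var}N\ge(p_L')^2/C(\beta,\alpha).$$
By (i) and (C2), $\liminf_Lp_L''>0$ at every $\alpha$. If $p(\beta,\cdot)$ were affine in a neighbourhood of an interval $[\alpha_1,\alpha_2]$ with $\alpha_1<\alpha_2$, then (C2) would give $\int_{\alpha_1}^{\alpha_2}p_L''\to0$. This contradicts Fatou's lemma.

(iv) This follows from convexity, continuity of $p$, and (C2). ∎

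Horizontal hyperplanes have measure zero. So (i), (iv) and dominated convergence allow us to differentiate $p$ in its second argument under integrals such as (3), even when phases coexist. We never need differentiability of $p$ in $\beta$.

Suppose $|\Omega|>\nu/\rho_{\max}$. The function $F$ in (3) is finite, jointly convex, and strictly convex in $\alpha$. It satisfies $F\ge-\nu\alpha$, and Fatou's lemma gives
$$\liminf_{\alpha\to\infty}F/\alpha\ge\rho_{\max}|\Omega|-\nu>0.$$
Hence $F(\beta,\cdot)$ has a unique minimizer, at which $\int_\Omega\rho(\beta,\alpha-\beta wh)=\nu$. Also $G$ is finite and convex.

Since $K_q\subset\overline D$ and $|\partial D|=0$, we can write
$$\Phi(q,\beta,\alpha)=\Phi_0(\beta,\alpha)-\beta Mgy-\int_Kp\big(\beta,\alpha-\beta mg(y+u\cdot\xi)\big)\,d\xi,\tag{5}$$
where $\Phi_0$ does not depend on $q$.

**Lemma 6.** *For an admissible pose, $S(q)>-\infty$ if and only if $E>E_0(q)$. In that case (4) has a unique minimizer $(\beta_q,\alpha_q)$, and*
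$$E=Mgy+v+\frac d{2\beta_q}\quad\text{for some }v\in-\partial G_q(\beta_q).\tag{6}$$
*If moreover $(y',u')\to(y,u)$ along admissible poses $q'$, then $S(q')\to S(q)$ and $(\beta_{q'},\alpha_{q'})\to(\beta_q,\alpha_q)$.*

*Proof.* The number $E_0(q)$ is finite, because $G_q$ is convex and
$$G_q(\beta)\le F_q(\beta,-\beta B)\le\beta B+\int_De^{-\beta mgh}.$$
The convex function $\psi(\beta)=\beta(E-Mgy)+G_q(\beta)$ has asymptotic slope $E-E_0(q)$. If this slope is at most $0$, then $\psi$ is nonincreasing and $S(q)=-\infty$.

If the slope is positive, then $\psi-\frac d2\log\beta$ tends to $+\infty$ as $\beta\to\infty$. It also does so as $\beta\downarrow0$, since $\psi$ has an affine minorant. Being strictly convex, it has a unique minimizer, and (6) is the first-order condition. The last assertion follows from (5) and (C1). ∎

## 4. Volume estimates for one fluid

Fix $w,\nu>0$ and an open set $\Omega\subset\overline D$ with $|\Omega|>\nu/\rho_{\max}$. Let $\Omega_n\subset\overline D$ be Borel sets that *converge to $\Omega$* in the following sense:

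- every compact subset of $\Omega$ is eventually contained in $\Omega_n$;
- almost every $x\notin\Omega$ has a neighbourhood that is eventually disjoint from $\Omega_n$.

Let $N=N(n)$ satisfy $N/n\to\nu$. On $\Omega_n^N$ put
$$\lambda_n(dx)=\frac{n^N}{N!}\,dx,\qquad V_n=\frac1n\Big[U(n^{1/d}x)+w\sum_ih(x_i)\Big].$$

**Proposition 7.** *(a) For $C<\infty$, $\beta>0$, $\alpha\in\mathbb R$ and bounded continuous $f$,*
$$\limsup_n\frac1n\log\int_{\{V_n\le C\}}e^{-n\beta V_n+\sum_if(x_i)}\,d\lambda_n\le\int_\Omega p(\beta,\alpha-\beta wh+f)-\nu\alpha .$$

*(b) For $\beta>0$, $v\in-\partial G(\beta)$ and $\delta>0$,*
$$\liminf_n\frac1n\log\lambda_n(V_n\le v+\delta)\ge G(\beta)+\beta v .$$

*Proof of (a).* Put $z_i=n^{1/d}x_i$ and fix an integer $L$. For $t\in\{0,\dots,L-1\}^d$, tile space by the cubes $t+Lk+[0,L)^d$, $k\in\mathbb Z^d$. Let $U_t$ be the part of $U$ coming from pairs in the same cube. We claim that on $\{V_n\le C\}$,
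$$\min_tU_t\le U+\delta_Ln,\tag{7}$$
where $\delta_L\to0$ as $L\to\infty$ and $\delta_L$ does not depend on $n$.

This is trivial if $\phi\ge0$. Otherwise superstability gives $\sum_kN_k^2\le C'n$. The unit cells $k$ and $k+l$ are separated by at most a fraction $\min(1,|l|_1/L)$ of the tilings. Also $\sum_kN_kN_{k+l}\le\sum_kN_k^2$. Hence
$$L^{-d}\sum_t(U_t-U)\le C''n\sum_{l\in\mathbb Z^d}(1+|l|)^{-d-s}\min(1,|l|_1/L).$$
The last sum tends to $0$ as $L\to\infty$, which proves (7).

By (7), $e^{-\beta U}\le e^{\beta\delta_Ln}\sum_te^{-\beta U_t}$. Insert the factor $e^{\alpha N}e^{-\alpha N}$ and drop the constraint on the total particle number. The integral in (a) is then at most
$$e^{\beta\delta_Ln-\alpha N}\sum_t\prod_Q\Xi_L(\beta,\alpha_Q),\qquad\alpha_Q=\sup_Q(\alpha-\beta wh+f).$$
Here $Q$ runs over the cubes of tiling $t$, scaled by $n^{-1/d}$, that meet $\Omega_n$. Since $|Q|=L^d/n$,
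$$\frac1n\log\prod_Q\Xi_L(\beta,\alpha_Q)=\sum_Q|Q|\,p_L(\beta,\alpha_Q)\longrightarrow\int_\Omega p_L(\beta,\alpha-\beta wh+f).$$
Indeed, the corresponding step functions converge almost everywhere, and they are dominated by (1) and the bound $p_L\le e^{\alpha+\beta B}$. Now let $L\to\infty$, using the same domination. ∎

*Proof of (b).* **Step 1: smooth approximation.** Fix $\theta\in(d/(d+s),1)$ and put
$$\ell=L^\theta,\qquad J=\lceil L^d\log L\rceil .$$
Let $\tilde\Xi_L$ be $\Xi_L$ restricted to at most $J$ particles, and let $\tilde p_L=(L+\ell)^{-d}\log\tilde\Xi_L$. We have $\tilde\Xi_L\ge1$ and
$$0\le\Xi_L-\tilde\Xi_L\le\sum_{j>J}\frac{(e^{\alpha+\beta B}L^d)^j}{j!}\to0.$$
So $\tilde p_L\to p$, and $0\le\tilde p_L\le e^{\alpha+\beta B}$.

Choose finite unions $A_L$ of closed cubes increasing to $\Omega$. The functions
$$F_L(\beta',\alpha')=\int_{A_L}\tilde p_L(\beta',\alpha'-\beta'wh)-\nu\alpha'$$
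are smooth and convex, and they converge pointwise to $F$.

Since $-v\in\partial G(\beta)$, the function
$$F(\beta',\alpha')+\beta'v+(\beta'-\beta)^2$$
has a unique minimizer. It lies at $\beta'=\beta$, and the minimum is $G(\beta)+\beta v$. By (C1), for large $L$ the same function with $F_L$ in place of $F$ has a minimizer $(\beta_L,\alpha_L)$, and $\beta_L\to\beta$. At this point,
$$\partial_\alpha F_L=0,\qquad v_L:=-\partial_\beta F_L=v+2(\beta_L-\beta)\to v,\qquad F_L+\beta_Lv_L\to G(\beta)+\beta v.\tag{8}$$

**Step 2: a product measure.** Fix a large $L$. Consider the cubes
$$Q=n^{-1/d}\big((L+\ell)k+[0,L)^d\big),\qquad k\in\mathbb Z^d,$$
that are contained in $A_L$. Their number is of order $n$, and they lie in $\Omega_n$ for large $n$. Put $h_Q=\sup_Qh$.

Fill the cubes independently, using in $Q$ the rescaled Gibbs law with partition function $\tilde\Xi_L(\beta_L,\alpha_L-\beta_Lwh_Q)$. Call the product law $\mathbf P$ and its partition function $\mathcal Z$. Let $N_Q$ be the particle number in $Q$, and let $U_Q$ be the part of $U$ internal to $Q$. Put
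$$\mathcal N=\sum_QN_Q,\qquad W=\sum_Q(U_Q+wh_QN_Q).$$
By (P1),
$$nV_n\le W+\eta_L\mathcal N,\qquad\eta_L=C_0J\sum_{k\ne0}(\ell|k|_\infty)^{-d-s}.\tag{9}$$
The choice of $\theta$ gives $\eta_L\to0$ as $L\to\infty$.

As $n\to\infty$, convergence of Riemann sums and (8) give
$$\frac1n\log\mathcal Z\to F_L(\beta_L,\alpha_L)+\nu\alpha_L,\qquad\frac1n\mathbf E\mathcal N\to\nu,$$
and, for small $|t|$,
$$\frac1n\log\mathbf Ee^{tW}\to F_L(\beta_L-t,\alpha_L)-F_L(\beta_L,\alpha_L)=tv_L+o(t).$$
By the exponential Chebyshev inequality, $\mathbf P(|W/n-v_L|>\varepsilon)$ is exponentially small for every $\varepsilon>0$.

**Step 3: the exact particle number.** We claim that $\mathbf P(\mathcal N=N)\ge e^{-o(n)}$. The variables $N_Q$ are independent and bounded by $J$. Each takes each of the values $0$ and $1$ with probability at least some $c\in(0,1)$, uniformly in $Q$ and $n$.

By Chebyshev's inequality there are integers $t_n=o(n)$ such that, with probability at least $1/2$, the following all hold: $|\mathcal N-N|\le t_n$, at least $t_n$ cubes are empty, and at least $t_n$ cubes contain exactly one particle.

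Given such an occupation vector, change $|\mathcal N-N|$ entries from $0$ to $1$, or from $1$ to $0$, so that the total becomes $N$. The probability of the vector is multiplied by at least $c^{t_n}$. Each resulting vector has at most $\sum_{j\le t_n}\binom{O(n)}j=e^{o(n)}$ preimages. The claim follows.

**Step 4: conclusion.** By Steps 2 and 3, the event $\{\mathcal N=N,\ |W/n-v_L|\le\varepsilon\}$ has probability at least $e^{-o(n)}$. For large $L$ and small $\varepsilon$, it implies $V_n\le v+\delta$, by (8) and (9).

On this event, with the particles labelled at random, $\mathbf P$ has density $\mathcal Z^{-1}e^{\alpha_LN-\beta_LW}$ with respect to $\lambda_n$. Therefore
$$e^{-o(n)}\le\mathcal Z^{-1}e^{\alpha_LN-n\beta_L(v_L-\varepsilon)}\,\lambda_n(V_n\le v+\delta).$$
The lower limit in (b) is thus at least $F_L(\beta_L,\alpha_L)+\beta_L(v_L-\varepsilon)$. Let $\varepsilon\to0$ and then $L\to\infty$, using (8). ∎

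## 5. Proof of Theorem 1

Take $N=n$ and $w=mg$, and put
$$Z_n(q)=\int_{\Omega_{q,n}^n}T_+^{k_n}\,d\lambda_n,\qquad c_*=\frac d2\log\frac d{2e}.$$
By (2), the pose has density proportional to $Z_n$ with respect to $\sigma$.

**Step 1: convergent poses.** We show that
$$q_n\to q\text{ in }\mathcal Q\quad\Longrightarrow\quad\frac1n\log Z_n(q_n)\to S(q)+c_*.\tag{10}$$
The sets $\Omega_{q_n,n}$ converge to $\Omega_q$ in the sense of Section 4, with exceptional set contained in $\partial D\cup\partial K_q$. So Proposition 7 applies.

For the upper bound, let $\chi(r)=r-1-\log r\ge0$. For $T,\beta>0$ we have the identity
$$T^{k_n}=\Big(\frac{k_n}{en\beta}\Big)^{k_n}e^{n\beta T}\,e^{-k_n\chi(n\beta T/k_n)}.\tag{11}$$
On $\{T>0\}$ the energy $V_n$ is bounded above, uniformly in $n$. Drop the last factor in (11) and apply Proposition 7(a) with $f=0$. This gives
$$\limsup_n\frac1n\log Z_n(q_n)\le\Phi(q,\beta,\alpha)+c_*$$
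for all $\beta,\alpha$, which is the upper bound.

For the lower bound we may assume $S(q)>-\infty$. Take $\beta=\beta_q$, and take $v$ from (6). For small $\delta>0$ and large $n$,
$$Z_n(q_n)\ge\Big(\frac d{2\beta}-2\delta\Big)^{k_n}\lambda_n(V_n\le v+\delta).$$
Apply Proposition 7(b) and let $\delta\to0$. The lower limit in (10) is at least
$$\frac d2\log\frac d{2\beta}+G_q(\beta)+\beta v=S(q)+c_*.$$

**Step 2: proof of (i).** The set $\mathcal Q_0=\{q\in\mathcal Q:Mgy\le E+B\}$ is compact. Outside it $Z_n=0$, and hence $S=-\infty$ by (10).

On a compact metric space, convergence along every convergent sequence implies uniform convergence to a continuous limit. Thus $Z_n^{1/n}\to e^{S+c_*}$ uniformly on $\mathcal Q_0$. Applying this to all compact subsets of $\mathcal Q$ shows that $S$ is continuous. Its superlevel sets are closed subsets of $\mathcal Q_0$. Its maximum is finite by Lemma 6, since $E>E_0$.

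We have $\sigma(\mathcal Q_0)<\infty$, and every nonempty open subset of $\mathcal Q$ has positive measure. Hence all limit points of $\frac1n\log\int_{\mathcal B}Z_n\,d\sigma-c_*$ lie between $\sup_{\mathcal B^\circ}S$ and $\sup_{\overline{\mathcal B}}S$. In particular,
$$\frac1n\log\int Z_n\,d\sigma\to S_*+c_*.\tag{12}$$
This shows that $\mathbb P_n$ is well defined for large $n$, and proves (i).

**Step 3: proof of (ii).** Let $Z_n^{\rm bad}(q)$ be the part of $Z_n(q)$ coming from configurations for which the conclusion of (ii) fails. We claim that if $q_n\to q$ and $S(q)>-\infty$, then
$$\limsup_n\frac1n\log Z_n^{\rm bad}(q_n)<S(q)+c_*.\tag{13}$$

By Lemma 6, $S(q_n)$ is eventually finite and $(\beta_{q_n},\alpha_{q_n})\to(\beta_q,\alpha_q)$. By Lemma 5(iv) and dominated convergence,
$$\int_{\Omega_{q_n}}f\rho_{q_n}(h)\to\bar f:=\int_{\Omega_q}f\rho_q(h).$$
So it suffices to treat deviations of size $\varepsilon/2$ from $d/(2\beta_q)$ and from $\bar f$. We use (11) and Proposition 7(a) with $(\beta,\alpha)=(\beta_q,\alpha_q)$.

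If $|T-d/(2\beta_q)|>\varepsilon/2$, the last factor in (11) is at most $e^{-cn}$ for some $c>0$ and large $n$. This part therefore satisfies (13).

The indicator of $\{\frac1n\sum f(x_i)>\bar f+\varepsilon/2\}$ is at most $\exp\big(t\sum f(x_i)-nt(\bar f+\varepsilon/2)\big)$ for $t>0$. So this part has exponential rate at most
$$S(q)+c_*+\int_{\Omega_q}\big[p(\beta,\alpha-\beta mgh+tf)-p(\beta,\alpha-\beta mgh)\big]-t(\bar f+\varepsilon/2).$$
By Lemma 5 the integral is $t\bar f+o(t)$. The rate is therefore below $S(q)+c_*$ for small $t$. Replacing $f$ by $-f$ completes the proof of (13).

Finally, choose $q_n\in\mathcal Q_0$ at which $Z_n^{\rm bad}$ is at least half its supremum. Pass to a subsequence that realizes the upper exponential rate and along which $q_n$ converges. Applying (13), or (10) if the limit has entropy $-\infty$, we get
$$\limsup_n\frac1n\log\sup_{\mathcal Q_0}Z_n^{\rm bad}<S_*+c_*.$$
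Together with (12), this proves (ii). ∎

## 6. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Formula (5) shows that all the stated quantities depend only on $(y,u)$. It also defines $\Phi$ for every $(y,u)\in\mathbb R\times\mathbb R^d$.

Two distinct affine functions of $\xi$ differ almost everywhere on $K$, and $p(\beta,\cdot)$ is strictly convex. Hence **$\Phi$ is strictly concave in $(y,u)$** for fixed $(\beta,\alpha)$.

For $u\ne0$, Lemma 5 and dominated convergence give
$$\partial_y\Phi=\beta g\Big(m\int_K\rho\,d\xi-M\Big),\qquad\nabla_u\Phi=\beta gm\int_K\xi\rho\,d\xi,\tag{14}$$
where $\rho$ is evaluated at $(\beta,\alpha-\beta mg(y+u\cdot\xi))$. They also show that these derivatives are jointly continuous in $(y,u,\beta,\alpha)$.

(a) By (4), strict concavity and (14), for $(y',u')\ne(y,u)$,
$$S(q')-S(q)\le\Phi(q',\beta_q,\alpha_q)-\Phi(q,\beta_q,\alpha_q)<\Delta.$$
For $(y',u')$ near $(y,u)$, the minimizer $(\beta_{q'},\alpha_{q'})$ exists by Lemma 6, and
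$$S(q')-S(q)\ge\Phi(q',\beta_{q'},\alpha_{q'})-\Phi(q,\beta_{q'},\alpha_{q'}).$$
By the mean value theorem, Lemma 6 and the continuity of (14), the right side is $\Delta+o(|y'-y|+|u'-u|)$.

(b) By the expansion in (a), varying $y$ in both directions gives $\mathcal M(q)=M$. Varying $u$ on the sphere shows that $b(q)$ is orthogonal to $u^\perp$.

(c) Here $\Delta=\beta_qgM\tau(u\cdot u'-1)\le0$. The strict inequality in (a) gives the claim.

(d) By rotational symmetry, (5) does not depend on $u$, so we may apply (a) with $u'=u$. A maximizer exists by Theorem 1. By the expansion in (a), any maximizer $y$ satisfies
$$\mathcal M(y)=M,\qquad\text{or}\qquad y=y_0\ \text{ and }\ \mathcal M(y_0)\le M.$$
Conversely, at any height of finite entropy satisfying this condition, $\Delta\le0$ for all $y'\ge y_0$. By the strict inequality in (a), that height is the only maximizer. This proves uniqueness and the criterion for sinking. The exponential bound follows from Theorem 1(i). ∎

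*Proof of Theorem 3.* Now $T=E-Mgy-V_n-\hat V_n$, the reference measure is $\lambda_n\otimes\hat\lambda_n$, and $k_n/n\to d(1+\nu)/2$. Lemma 6 holds with the same proof, with $G_q+\hat G_q$ in place of $G_q$ and $d(1+\nu)/2$ in place of $d/2$.

When $q_n\to q$, the inner domains converge in the sense of Section 4. So Proposition 7 applies to each fluid. It enters Section 5 in two ways.

- *Upper bounds.* Both potential energies are bounded below, so both are bounded above on $\{T>0\}$. After (11) the bound factorizes, and we apply Proposition 7(a) to each factor.
- *Lower bound.* Since $\partial(G_q+\hat G_q)=\partial G_q+\partial\hat G_q$, the number $v$ in (6) splits as $v_1+v_2$ with $-v_1\in\partial G_q(\beta_q)$ and $-v_2\in\partial\hat G_q(\beta_q)$. Restrict to $\{V_n\le v_1+\delta/2\}\times\{\hat V_n\le v_2+\delta/2\}$ and apply Proposition 7(b) to each factor.

The rest of Section 5 is unchanged, with $B+\nu\hat B$ in place of $B$ and $d(1+\nu)/2$ in place of $d/2$.

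Put $M'=M+\nu\hat m$. The centre of mass of shell and contents, in body coordinates, is
$$b_0=\frac{\hat m}{M'}\int_H\xi\,\hat\rho_q(y+u\cdot\xi)\,d\xi.$$
The inner profile has total integral $\nu$. So at the minimizer, (14) becomes
$$\partial_y\Phi=\beta g(\mathcal M-M'),\qquad\nabla_u\Phi=\beta g(\mathcal Mb-M'b_0).$$
The first-order expansion in Theorem 2(a) follows from the two comparisons of $S$ with $\Phi$ and continuity of the gradient alone. It therefore holds with this gradient. At an interior maximizer we get $\mathcal M=M'$ and $b-b_0\in\mathbb Ru$.

For (d), substitute $\hat\alpha=\tilde\alpha+\beta\hat mgy$. Then $\hat F_q$ equals $-\beta\nu\hat mgy$ plus a term independent of $y$. So $\Phi$ is strictly concave in $y$ for fixed $(u,\beta,\alpha,\tilde\alpha)$. The strict inequality of Theorem 2(a) thus holds for $u'=u$ with $M'$ in place of $M$, and the proof of (d) applies. ∎

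## 7. Proof of Theorem 4

Here $p=e^\alpha$ and $G_q=1+\log I$, where
$$I(y,\beta)=\int_{\Omega_q}e^{-\beta mgh}=\int_De^{-\beta mgh}-e^{-\beta mgy}\int_Ke^{-\beta mgh}.$$
Since $\Omega_q$ reaches height $0$, we have $E_0(q)=Mgy$. Also $S(y)=\min_\beta\Psi(y,\beta)$ on $[R,E/(Mg))$, where
$$\Psi=\beta(E-Mgy)-\frac d2\log\beta+1+\log I.$$
We have $\Psi_{\beta\beta}>0$, and $\Psi_{yy}<0$ because $I_{yy}<0$. By the implicit function theorem, $\beta_y$ and $S$ are smooth, and
$$S'=\beta_yg(\mathcal M(y)-M),\qquad S''=\Psi_{yy}-\Psi_{y\beta}^2/\Psi_{\beta\beta}<0.$$

Fix $y$ and write $\beta=\beta_y$. Let $x_1,\dots,x_n$ be independent with density $e^{-\beta mgh}/I$ on $\Omega_q$. Let $\mathsf G$ be an independent gamma variable with shape $k_n+1=(n+1)d/2$ and rate $\beta$. Put
$$X_n=n^{-1/2}\Big(\mathsf G+mg\sum_ih(x_i)-n(E-Mgy)\Big).$$
Let $\varphi_{n,y}$ be the density of $X_n$. Writing out the convolution at $0$ gives the exact identity
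$$Z_n(y)=C_n\,\beta^{-d/2}e^{nS(y)}\varphi_{n,y}(0),$$
with $C_n$ independent of $y$.

Since $\Psi_\beta=0$, we have $\mathbb EX_n=O(n^{-1/2})$. Also $\operatorname{Var}X_n\to\Psi_{\beta\beta}$. The variable $\mathsf G$ is a sum of $n+1$ independent gamma variables of shape $d/2$, and all summands have third moments bounded locally uniformly in $y$. Hence the characteristic function of $X_n$ converges to $e^{-\Psi_{\beta\beta}t^2/2}$, locally uniformly in $y$.

For $n\ge2$, the gamma factor bounds the modulus of this characteristic function by
$$\Big(1+\frac{t^2}{n\beta^2}\Big)^{-n/2}\le\Big(1+\frac{t^2}{2\beta^2}\Big)^{-1}.$$
Fourier inversion and dominated convergence give $\varphi_{n,y}(0)\to(2\pi\Psi_{\beta\beta})^{-1/2}$, locally uniformly in $y$.

Thus, uniformly for $y\ge R$ near $y_A$, the density of the height is proportional to $(1+o(1))A(y)e^{nS(y)}$, with $A$ continuous and positive. The remaining heights have exponentially small probability by Theorem 2(d).

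If $M\le\mathcal M(R)$, then $S'(y_A)=0$. Substitute $y=y_A+t/\sqrt n$. Then $n(S(y)-S(y_A))\to S''(y_A)t^2/2$, and this expression is at most $-ct^2$ for $y$ near $y_A$. The limiting range of $t$ is $\mathbb R$ if $y_A>R$, and $[0,\infty)$ if $y_A=R$. Dominated convergence gives the first two limits.

If $M>\mathcal M(R)$, then $S'(R)<0$. Substitute $y=R+t/n$. Then $n(S(y)-S(R))\to S'(R)t$, and concavity bounds this expression above by $S'(R)t$. Dominated convergence gives the third limit. ∎

## 8. Three consequences

**Floating occurs at every temperature.** In the setting of Theorem 2(d), choose any $y>y_0$ and $\beta>0$. The minimizer of $F_q(\beta,\cdot)$ and the resulting displaced mass do not involve $M$ or $E$. Let $M$ be this displaced mass, and define $E$ by (6). Then $\beta_q=\beta$ and $y_A=y$. So the floating case occurs for every potential considered here, at arbitrarily low temperature.

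**Dilute hard spheres.** Let the particles be hard spheres of diameter $\varepsilon_n=o(n^{-1/d})$. This includes the Boltzmann–Grad scaling. Then Theorems 1 and 2 hold with $p=e^\alpha$, so the equations of [BM] are unchanged.

To prove this it suffices to check Proposition 7. Part (a) follows by dropping the exclusion. For (b), run the proof with $\phi=0$ and condition on the occupation numbers, which determine $\mathcal N$ and $W$. For large $n$, particles in different cubes cannot overlap. Each cube independently contains an overlap with probability $O(n\varepsilon_n^d)=o(1)$. Excluding all overlaps therefore costs only a factor $e^{-o(n)}$.

**The classical law with a waterline.** For hard spheres of fixed microscopic diameter, $p$ does not depend on $\beta$, and $\rho$ increases from $0$ to $\rho_{\max}<\infty$. In (6), convexity of $G_q$ gives $v\ge E_0(q)-Mgy$. Hence every $q\in\mathcal Q$ of finite entropy satisfies
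$$\beta_q\ge\frac d{2(E-E_0)}.$$
Put $t_q=\alpha_q/(\beta_qmg)$, so that $\rho_q(t)=\rho\big(\beta_qmg(t_q-t)\big)$. As $E\downarrow E_0$, the difference $\rho_q(t)-\rho_{\max}\mathbf 1_{\{t<t_q\}}$ stays bounded and tends to $0$ uniformly on $\{|t-t_q|\ge\varepsilon\}$, for each $\varepsilon>0$. Therefore, uniformly in such $q$,
$$\mathcal M(q)=m\rho_{\max}\,\big|K_q\cap\{h<t_q\}\big|+o(1).$$
In this limit, Theorem 2(b) becomes Archimedes' law for a body in an incompressible liquid with a free surface at height $t_q$.
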